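\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{range}

\begin{document}
\title{A type $(4)$ space normed by positive functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Argyros, Manoussakis
and Pelczar-Barwacz that a reflexive space with an unconditional basis can be
both quasi-minimal and tight by range. The norming set consists of positive
functionals and is defined without the Gowers operation. All the required
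properties follow from one estimate, whose proof uses no tree-analysis.
\end{abstract}
\maketitle

\section*{Introduction}

The classification program of W.T.~Gowers \cite{G3} asks for a list of
hereditary classes of Banach spaces, described by the operators they admit,
such that every space has a subspace in one of them. Here and below subspaces
are closed and infinite dimensional. Two of the properties in this program
concern us.
\begin{itemize}
\item A space is \emph{quasi-minimal} if, whenever $Y$ and $Z$ are subspaces
of it, some subspace of $Y$ is isomorphic to a subspace of $Z$.
\item A space with a basis $(e_n)$ is \emph{tight by range} if, for every
block sequence $(y_i)$ and every infinite $A\subset\N$, the space $[y_i]$ does
not embed into $[e_n: n\notin\bigcup_{i\in A}\ran y_i]$.
\end{itemize}
The second notion is due to V.~Ferenczi and C.~Rosendal \cite{FR}, who refined
Gowers' list to six classes. Four of these were known to be nonempty
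\cite{FR,FR2}, and V.~Ferenczi and Th.~Schlumprecht \cite{FS} found a member of
a fifth. The remaining class, called type (4), was shown to be nonempty by
S.A.~Argyros, A.~Manoussakis and A.~Pelczar-Barwacz.

\begin{theorem}[\cite{AMP}]\label{main}
There is a reflexive Banach space which has an unconditional basis, is tight by
range and is quasi-minimal.
\end{theorem}

Our purpose is to prove Theorem~\ref{main} more simply, by means of a different
space.

In \cite{AMP} tightness by range comes from the Gowers operation of \cite{G2},
a scaled restriction to a Schreier union of intervals. Quasi-minimality is
obtained there by modifying the tree-analysis of a functional, while keeping
track of the nodes at which this operation occurs. A second example, which is
also tight with constants, is built in \cite{MP} from higher Schreier families,
and its quasi-minimality again rests on modifying trees. Both papers import
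their estimates for rapidly increasing sequences from earlier work. We depart
from these proofs in three ways.

First, our norming set $W$ contains only positive functionals. It defines a
conditional norm $p$, and the norm of the space is $\norm{x}=p(|x|)$. Two
normalized positive block sequences which are close enough for $p$ are then
equivalent for $\norm{\cdot}$, even if their supports are disjoint. Thus
quasi-minimality reduces to an estimate of the kind used for hereditarily
indecomposable spaces, and no tree has to be modified.

Second, there is no Gowers operation. Instead, a functional of weight $m_j$ may
be restricted to a union of $n_j$ intervals. This suffices because the sums of
at most $n_j$ blocks that we use can be normed only by functionals of weight at
least $m_j$.

Third, a single concavity lemma provides both the vectors which play the role
of $\ell_1$-averages and the upper estimates usually drawn from the basic
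inequality.

The general scheme is not new. The coding goes back to B.~Maurey and
H.P.~Rosenthal \cite{MR}. The passage from averages to exact vectors and then
to dependent sequences is that of Th.~Schlumprecht \cite{S} and of Gowers and
Maurey \cite{GM}, with even and odd weights as in \cite{AT}. Combining an
extremal interval with concavity is also an idea from \cite{GM}. Special
functionals which vanish on one of two given sequences are used to prove
tightness in \cite{G1,FR2,AMP}, and the interlacing of two block sequences in
Section~3 follows \cite{AMP}. Unions of intervals enter the special functionals
of \cite{MP} as well, there through the coding function.

No result of these papers is used in the proof. We need only two classical
facts, for which see \cite[Sections 1.a and 1.c]{LT}.
\begin{itemize}
\item (Bessaga--Pe{\l}czy\'nski) Every subspace of a space with a basis contains
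an isomorphic copy of a block subspace.
\item (James) A nonreflexive space with an unconditional basis has a block
sequence equivalent to the unit vector basis of $c_0$ or of $\ell_1$.
\end{itemize}

Section~1 defines the space. Section~2 leads to the main estimate,
Proposition~\ref{key}. From it we deduce quasi-minimality in Section~3, and
tightness by range together with reflexivity in Section~4.

\section{The norming set $W$}

Scalars are real. Vectors and functionals are elements of $c_{00}(\N)$, paired
in the usual way, and their unit vector bases are $(e_n)$ and $(e_n^*)$. A
vector is \emph{positive} if all its coordinates are nonnegative. We write
$|x|$ for the coordinatewise modulus of $x$, $Sx$ for the restriction of $x$ to
$S\subset\N$, and $\ran x$ for the smallest interval containing $\supp x$. For
sets, $E<F$ means $\max E<\min F$, and for nonzero vectors $x<y$ means
$\supp x<\supp y$. Given a block sequence $x_1<x_2<\dots$ and a finite set $I$
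of indices, we put
\[
x_I=\sum_{i\in I}x_i .
\]

Let
\[
m_1=16,\qquad n_j=m_j^{m_j},\qquad m_{j+1}=n_j^3 .
\]
Let $Q$ be the set of positive vectors with rational coordinates. There are
countably many tuples $(j,f_1,\dots,f_d)$ with $j$ odd, $d\ge0$ and
$f_1,\dots,f_d\in Q$. Fix an injection $\sigma$ from these tuples into the even
integers such that $\sigma(j,f_1,\dots,f_d)>j$.

\begin{definition}
Let $(W_j)_{j\ge0}$ be the smallest family of subsets of $Q$ with the following
properties, where $W=\bigcup_{j\ge0}W_j$.
\begin{enumerate}
\item[$(\alpha)$] $W_0=\{0\}\cup\{e_n^*:n\in\N\}$.
\item[$(\beta)$] Let $j\ge1$ and $d\le n_j$, and let $f_1<\dots<f_d$ belong to
$W$. If $j$ is odd, assume also that $f_i\in W_{\sigma(j,f_1,\dots,f_{i-1})}$
for $1\le i\le d$. Then $W_j$ contains
\begin{equation}\label{form}
\frac1{m_j}\,S(f_1+\dots+f_d)
\end{equation}
for every set $S$ which is a union of at most $n_j$ disjoint intervals.
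\end{enumerate}
\end{definition}

By minimality, the coordinates of the members of $W$ lie in $[0,1]$, and for
$j\ge1$ each member of $W_j$ has a representation \eqref{form} as in $(\beta)$.
The sets $W_j$ need not be disjoint. For $x\in c_{00}(\N)$ define
\[
p(x)=\sup_{f\in W}|f(x)|,\qquad \norm{x}=p(|x|)=\sup_{f\in W}f(|x|).
\]
Since $W$ consists of positive functionals, both are norms. They dominate the
supremum norm and agree on positive vectors. Let $\X$ be the completion of
$c_{00}(\N)$ under $\norm{\cdot}$. Then $(e_n)$ is a normalized
$1$-unconditional basis of $\X$.

We also need the norms $p\le p_1\le p_2\le\dots$ given by
\[
p_j(x)=\sup\Big\{\sum_{r=1}^{m_j}p(E_rx):\ E_1,\dots,E_{m_j}
\text{ disjoint intervals, possibly empty}\Big\}.
\]

\begin{lemma}\label{easy}
\begin{enumerate}
\item[(a)] Each $W_j$ is closed under restrictions to intervals. Hence
$p(Ex)\le p(x)$ for every interval $E$.
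\item[(b)] If $f\in W_l$ and $l\ge1$, then $|f(x)|\le\norm{x}_{\ell_1}/m_l$.
Moreover $|f(x)|\le p_j(x)/m_l$ for every $j>l$.
\item[(c)] If $j$ is even and $y_1<\dots<y_{n_j}$ are positive, then
$p(\sum_iy_i)\ge m_j^{-1}\sum_ip(y_i)$.
\item[(d)] Let $f\in W_l$ with $l\ge1$, and let $y_1<\dots<y_k$ be positive with
$k\le n_l$. Then some $\phi\in W_l$ supported in $\bigcup_i\ran y_i$ satisfies
$\phi(y_i)\ge f(y_i)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace $S$ by $S\cap E$ in \eqref{form}. In (b) the coordinates of
$f$ are at most $1/m_l$, which gives the first bound. Intersecting the
intervals of $S$ with the ranges of the $f_i$ writes $m_lf$ as a sum of at most
$n_l^2\le m_j$ successive members of $W$, which gives the second. For (c), apply
$(\beta)$ with $S=\N$ to functionals $f_i\in W$ which almost norm $y_i$ and are
supported in $\ran y_i$. For (d), replace $S$ by $\bigcup_i\ran y_i$ in a
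representation of $f$. By positivity the value at each $y_i$ does not decrease.
\end{proof}

\section{Basic estimations}

\subsection{Sums of successive vectors}
In this subsection we fix $j\ge1$ and write $m=m_j$, $n=n_j$ and
$\al=\al_j=1-1/\log_2m$. Then $0<\al<1$ and
\begin{equation}\label{alpha}
m^{1-\al}=2,\qquad n^{1-\al}=2^m\ge m^3 .
\end{equation}
The letters $I$ and $J$ denote nonempty subintervals of $\{1,\dots,n\}$.

\begin{lemma}\label{concave}
Let $x_1<\dots<x_n$ satisfy $p(x_i)\le1$, and let $M\ge m$ be such that
$p(x_J)\le M|J|^\al$ for all $J$. Then for every $I$ the following hold.
\begin{enumerate}
\item[(a)] $p_j(x_I)\le4M|I|^\al$.
\item[(b)] If $p(x_I)=M|I|^\al$, then
$p(x_I)=\sup\{|f(x_I)|:f\in W_l,\ l\ge j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given disjoint intervals $E_1,\dots,E_m$, let
$J_r=\{i\in I:\ran x_i\subset E_r\}$. These are disjoint intervals, possibly
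empty. Each $E_r$ meets at most two of the ranges without containing them, so
$p(E_rx_I)\le M|J_r|^\al+2$. By concavity and \eqref{alpha},
\[
\sum_{r=1}^mp(E_rx_I)\le Mm^{1-\al}|I|^\al+2m\le4M|I|^\al .
\]
This proves (a). In (b) we have $p(x_I)\ge16$ and $p_j(x_I)\le4p(x_I)$. If
$f\in W_0$ then $|f(x_I)|\le1$. If $f\in W_l$ with $1\le l<j$, then
$|f(x_I)|\le p_j(x_I)/16$ by Lemma~\ref{easy}(b). In both cases
$|f(x_I)|\le p(x_I)/4$, so these functionals can be omitted from the supremum
defining $p(x_I)$.
\end{proof}

\begin{proposition}\label{upper}
Let $x_1<\dots<x_n$ satisfy $p(x_i)\le1$, and let $\theta\ge m^{-2}$. Suppose
that $|f(x_I)|\le\max\{3,\theta|I|\}$ for all $I$ and all $f\in W_l$ with
$l\ge j$. Then
\[
p_j(x_1+\dots+x_n)\le4\theta n .
\]
\end{proposition}

\begin{proof}
Put $M_0=\theta n^{1-\al}$, so that $M_0\ge m$ by \eqref{alpha}. Let
$M=\max_Jp(x_J)/|J|^\al$ be attained at $I$. If $M>M_0$, then
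Lemma~\ref{concave}(b) gives
\[
M|I|^\al=p(x_I)\le\max\{3,\theta|I|\}\le M_0|I|^\al ,
\]
which is absurd. Hence Lemma~\ref{concave}(a) applies with the constant $M_0$,
and it gives the bound $4M_0n^\al=4\theta n$.
\end{proof}

\subsection{Special vectors}
The first lemma supplies substitutes for $\ell_1$-averages, together with
functionals which vanish between the given blocks.

\begin{lemma}\label{flat}
Let $(y_i)$ be a normalized positive block sequence and let $r,i_0\in\N$. There
are a finite interval $I\subset(i_0,\infty)$, a number $\lambda>0$ and
$\phi\in W$ such that
\begin{enumerate}
\item[(a)] $\supp\phi\subset\bigcup_{i\in I}\ran y_i$ and $\phi(\lambda y_I)=1$;
\item[(b)] $p_r(\lambda z_I)\le8$ for every block sequence $(z_i)$ which
satisfies $p(z_J)\le p(y_J)$ for all finite intervals $J$. In particular
$p_r(\lambda y_I)\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an even $j\ge r$ and let $\al=\al_j$. Let $M$ be the maximum of
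$p(y_J)/|J|^\al$ over the nonempty intervals $J\subset(i_0,i_0+n_j]$, and let it
be attained at $I$. By Lemma~\ref{easy}(c) and \eqref{alpha},
$M\ge n_j^{1-\al}/m_j\ge m_j$. Lemma~\ref{concave}(b) therefore gives $l\ge j$
and $f\in W_l$ with $f(y_I)\ge M|I|^\al/2$. Since $|I|\le n_l$,
Lemma~\ref{easy}(d) gives $\phi\in W$ with the support required in (a) and with
$\phi(y_I)\ge M|I|^\al/2$. Put $\lambda=1/\phi(y_I)$. For $(z_i)$ as in (b),
Lemma~\ref{concave}(a) applies with the same $M$, and so
$p_r(z_I)\le p_j(z_I)\le4M|I|^\al\le8/\lambda$.
\end{proof}

The second lemma produces the exact vectors.

\begin{lemma}\label{exact}
Let $(x_r)$ be a block sequence with $p_r(x_r)\le1$ for all $r$, and let
$h,r_0\in\N$. There is a set $R\subset(r_0,\infty)$ with $|R|=n_h$ such that
$u=\frac{m_h}{4n_h}x_R$ satisfies $p_h(u)\le1$ and
\[
|f(u)|\le\frac1{m_{\min\{l,h\}}}\qquad
\text{for } f\in W_l,\ l\ge1,\ l\ne h .
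\]
\end{lemma}

\begin{proof}
Choose the elements of $R$ in increasing order, all larger than $h$ and $r_0$,
so that $m_s\ge\sum_{r\in R,\,r<s}\norm{x_r}_{\ell_1}$ for each $s\in R$.

If $f\in W_h$, then $|f(x_r)|\le1/m_h$ for all $r\in R$ by Lemma~\ref{easy}(b).
If $f\in W_l$ with $l>h$, we claim that
\begin{equation}\label{three}
\sum_{r\in R}|f(x_r)|\le3 .
\end{equation}
By Lemma~\ref{easy}(b) the terms with $r>l$ add up to at most $n_h/m_l\le1$. If
other terms remain, let $s\le l$ be the largest of their indices. Then
$|f(x_s)|\le1$, and by the $\ell_1$ bound the terms with $r<s$ add up to at most
$m_s/m_l\le1$. This proves \eqref{three}.

Proposition~\ref{upper} with $j=h$ and $\theta=1/m_h$ now gives $p_h(u)\le1$.
The bound on $|f(u)|$ follows from Lemma~\ref{easy}(b) if $l<h$, and from
\eqref{three} and $n_h\ge m_h^2$ if $l>h$.
\end{proof}

\subsection{The main estimate}
This is the only place where the coding is used.

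\begin{proposition}\label{key}
Let $E_1<E_2<\dots$ be finite intervals. For each $r$ let $x_r,y_r$ be nonzero
vectors and let $\phi_r\in W$, all three supported in $E_r$. Assume that
\[
\sup_rp_r(x_r)<\infty,\qquad\phi_r(x_r)=0,\qquad\phi_r(y_r)=1 .
\]
Then for every $\e>0$ there are scalars $a_r\ge0$, finitely many of them
nonzero, such that $p(\sum_ra_ry_r)=1$ and $p(\sum_ra_rx_r)<\e$.
\end{proposition}

\begin{proof}
After multiplying all the $x_r$ by one constant we may assume $p_r(x_r)\le1$.
Fix an odd $j$ with $16/m_j<\e$ and write $n=n_j$. For $i=1,\dots,n$ in turn, put
$h_i=\sigma(j,f_1,\dots,f_{i-1})$, take a set $R_i$ from Lemma~\ref{exact} with
$h=h_i$ so that $R_1<\dots<R_i$, and define
\[
u_i=\frac{m_{h_i}}{4n_{h_i}}\,x_{R_i},\qquad
v_i=\frac{m_{h_i}}{4n_{h_i}}\,y_{R_i},\qquad
f_i=\frac1{m_{h_i}}\sum_{r\in R_i}\phi_r .
\]
The $h_i$ are distinct even numbers larger than $j$. Thus $f_i\in W_{h_i}$ and
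$m_j^{-1}\sum_if_i\in W_j$. Since $f_i(v_i)=1/4$, we get
\begin{equation}\label{lower}
p(v_1+\dots+v_n)\ge\frac n{4m_j}.
\end{equation}
We claim that
\begin{equation}\label{claim}
\sum_{i=1}^n|g(u_i)|\le2\qquad\text{for all } g\in W_l,\ l\ge j .
\end{equation}
Granting this, Proposition~\ref{upper} with $\theta=m_j^{-2}$ gives
$p(\sum_iu_i)\le4n/m_j^2$. By \eqref{lower} this is at most
$(16/m_j)\,p(\sum_iv_i)$, and normalizing $\sum_iv_i$ yields the scalars $a_r$.

It remains to prove \eqref{claim}. As $m_{j+1}=n^3$, Lemma~\ref{exact} shows that
\begin{equation}\label{off}
|f(u_i)|\le n^{-3}\qquad\text{for } f\in W_l,\ l>j,\ l\ne h_i .
\end{equation}
This gives \eqref{claim} for $l>j$, because $l=h_i$ for at most one $i$ and
$p(u_i)\le1$.

Now let $g=m_j^{-1}S(g_1+\dots+g_d)\in W_j$. Here $d\le n$, the set $S$ is a
union of at most $n$ disjoint intervals, and $g_k\in W_{l_k}$ with
$l_k=\sigma(j,g_1,\dots,g_{k-1})>j$. We estimate $g_k(Su_i)$ in three cases.

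\emph{Case 1: $l_k\ne h_i$.} By \eqref{off} and Lemma~\ref{easy}(a) we have
$|g_k(Eu_i)|\le n^{-3}$ for every interval $E$. Hence $|g_k(Su_i)|\le n^{-2}$.

\emph{Case 2: $l_k=h_i$ and $g_k=f_i$.} For every interval $E$,
\[
f_i(Eu_i)=\frac1{4n_{h_i}}\sum_{r\in R_i}\phi_r(Ex_r).
\]
The terms of this sum have modulus at most $1$. Since $\phi_r(x_r)=0$, a term
vanishes unless $E$ meets $E_r$ without containing it, and this happens for at
most two $r$. So $|f_i(Eu_i)|\le1/n_{h_i}\le n^{-3}$, and again
$|g_k(Su_i)|\le n^{-2}$.

\emph{Case 3: $l_k=h_i$ and $g_k\ne f_i$.} Since $\sigma$ is injective, $k=i$
and $g_t=f_t$ for all $t<i$. Thus $i$ is the first index at which the two
sequences differ, and this case occurs for at most one pair $(k,i)$. For this
pair $|g_k(Su_i)|\le p_{h_i}(u_i)\le1$, because $n\le m_{h_i}$.

There are at most $n^2$ pairs $(k,i)$, so $\sum_{k,i}|g_k(Su_i)|\le2$. This
proves \eqref{claim}.
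\end{proof}

\section{The quasi-minimality}

We first show that the positive cones of any two positive block sequences come
arbitrarily close to each other in the norm $p$.

\begin{proposition}\label{close}
Let $(y_i)$ and $(z_i)$ be normalized positive block sequences and let $\e>0$.
There are positive vectors $v\in\operatorname{span}(y_i)$ and
$w\in\operatorname{span}(z_i)$ with $p(v)=1$ and $p(v-w)<\e$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{flat} to the two sequences alternately. We obtain positive
vectors $\bar y_1<\bar z_1<\bar y_2<\bar z_2<\dots$ with
$\bar y_r\in\operatorname{span}(y_i)$ and $\bar z_r\in\operatorname{span}(z_i)$,
and functionals $\psi_r,\chi_r\in W$ supported in $\ran\bar y_r$ and
$\ran\bar z_r$ respectively, such that
\[
p_r(\bar y_r)\le8,\qquad p_r(\bar z_r)\le8,\qquad
\psi_r(\bar y_r)=\chi_r(\bar z_r)=1 .
\]
The functional $\phi_r=(\psi_r+\chi_r)/m_2$ belongs to $W_2$. It vanishes at
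$\bar y_r-\bar z_r$ and takes the value $1$ at $\bar y_r$ multiplied by $m_2$. So
Proposition~\ref{key} applies with $m_2(\bar y_r-\bar z_r)$ and $m_2\bar y_r$ in
the roles of $x_r$ and $y_r$. With the scalars $a_r$ it provides, take
$v=m_2\sum_ra_r\bar y_r$ and $w=m_2\sum_ra_r\bar z_r$.
\end{proof}

\begin{theorem}\label{qm}
$\X$ is quasi-minimal.
\end{theorem}

\begin{proof}
By the Bessaga--Pe{\l}czy\'nski principle it is enough to consider two subspaces
spanned by normalized block sequences $(y_i)$ and $(z_i)$. A block sequence is
isometrically equivalent to the sequence of its moduli, so we may assume that
both are positive. Applying Proposition~\ref{close} to their tails, we find
positive block sequences $(v_k)$ in $[y_i]$ and $(w_k)$ in $[z_i]$ with
$\norm{v_k}=1$ and $p(v_k-w_k)<2^{-k-1}$. For all finitely supported $(b_k)$,
\begin{align*}
\Big|\,\Big\|\sum_kb_kv_k\Big\|-\Big\|\sum_kb_kw_k\Big\|\,\Big|
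&=\Big|\,p\Big(\sum_k|b_k|v_k\Big)-p\Big(\sum_k|b_k|w_k\Big)\Big|\\
&\le\sum_k|b_k|\,p(v_k-w_k)
\le\frac12\max_k|b_k|\le\frac12\Big\|\sum_kb_kv_k\Big\| .
\end{align*}
Hence $(v_k)$ and $(w_k)$ are equivalent.
\end{proof}

\section{Tightness by range}

Both remaining properties come from the following statement about block
sequences.

\begin{proposition}\label{noneq}
Let $F_1<F_2<\dots$ be finite intervals, and let $y_i,z_i$ be nonzero vectors
supported in $F_i$ with $\supp z_i\cap\ran y_i=\emptyset$. Then $(y_i)$ and
$(z_i)$ are not equivalent in $\X$.
\end{proposition}

\begin{proof}
Suppose that they are. Passing to moduli and rescaling, we may assume that all
the vectors are positive, that $\norm{y_i}=1$, and that for some $c>0$
\begin{equation}\label{equiv}
c\,p\Big(\sum_ib_iy_i\Big)\le p\Big(\sum_ib_iz_i\Big)\le p\Big(\sum_ib_iy_i\Big)
\end{equation}
for all finitely supported nonnegative $(b_i)$. For $r=1,2,\dots$ take
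$I_r,\lambda_r,\phi_r$ from Lemma~\ref{flat}, with $I_1<I_2<\dots$. Then
\[
p_r(\lambda_rz_{I_r})\le8,\qquad\phi_r(\lambda_rz_{I_r})=0,\qquad
\phi_r(\lambda_ry_{I_r})=1 ,
\]
where the middle equality holds because every $z_i$ vanishes on
$\bigcup_k\ran y_k$. Apply Proposition~\ref{key} with $\e=c$, taking for $E_r$
the smallest interval containing $\bigcup_{i\in I_r}F_i$. We obtain $a_r\ge0$
with $p(\sum_ra_r\lambda_ry_{I_r})=1$ and $p(\sum_ra_r\lambda_rz_{I_r})<c$,
contrary to \eqref{equiv}.
\end{proof}

\begin{theorem}\label{tight}
$\X$ is reflexive and tight by range.
\end{theorem}

\begin{proof}
By Proposition~\ref{noneq}, the odd terms of a block sequence are never
equivalent to its even terms. Thus no block sequence is equivalent to the unit
vector basis of $c_0$ or $\ell_1$, and $\X$ is reflexive by James' theorem.

Let $(y_i)$ be a normalized block sequence and let $A\subset\N$ be infinite.
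Suppose that
\[
T:[y_i]\to\Big[e_n:n\notin\bigcup_{i\in A}\ran y_i\Big]
\]
is a bounded operator with $\norm{Ty}\ge\norm{y}$ for all $y$. By reflexivity
$(y_i)$ is weakly null, and hence so is $(Ty_i)$. We can therefore choose
inductively $i_1<i_2<\dots$ in $A$ and consecutive finite intervals
$F_1<F_2<\dots$ such that $\ran y_{i_k}\subset F_k$ and the vectors
$z_k=F_kTy_{i_k}$ satisfy $\norm{Ty_{i_k}-z_k}<2^{-k-1}$. For all finitely
supported $(b_k)$ we then have
\[
\Big\|T\Big(\sum_kb_ky_{i_k}\Big)-\sum_kb_kz_k\Big\|
\le\frac12\max_k|b_k|\le\frac12\Big\|\sum_kb_ky_{i_k}\Big\| .
\]
So $(z_k)$ is equivalent to $(y_{i_k})$. Since
$\supp z_k\cap\ran y_{i_k}=\emptyset$, this contradicts
Proposition~\ref{noneq}.
\end{proof}

As the basis of $\X$ is $1$-unconditional, Theorems~\ref{qm} and~\ref{tight}
prove Theorem~\ref{main}.

\end{document}
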